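\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\E{\mathcal E}
\def\bA{\mathbf A}
\def\bx{\mathbf x}
\def\ind{\operatorname{ind}}
\def\supp{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}
\title[Independence and a variational principle]{Independence sets of optimal growth and a variational principle for sequence entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37A35, 37B05, 37B40}
\keywords{IT tuple, sequence entropy tuple, local variational principle, Sauer--Shelah lemma}

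\begin{abstract}
We determine how much independence is forced by positive measure-theoretic sequence entropy for actions of countably infinite groups. Liu, Xu and Zhang proved that sequence entropy tuples of invariant measures are IT tuples. We show that, for an arbitrary Borel probability measure, the infinite independence set can be found inside any sequence that carries the entropy. Given $\varphi(n)=o(n)$, it can be chosen to contain at least $\varphi(n)$ of the first $n$ terms for infinitely many $n$. This rate is optimal, even for ergodic $\Z$-systems. Conversely, every nondiagonal IT tuple is a sequence entropy tuple of one quasi-invariant measure. We also prove a local variational principle that computes the largest measure-theoretic sequence entropy of an open cover in terms of infinite independence sets.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $G$ is a countably infinite discrete group, and a \emph{topological dynamical system} (tds) $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $X$. We write $\M(X)$ for the set of all Borel probability measures on $X$, and $\M(X,G)$ and $\M^e(X,G)$ for the invariant and the ergodic invariant ones. A measure is \emph{quasi-invariant} if $G$ preserves its null sets. Unless stated otherwise, covers and partitions are finite and Borel. We put $[n]=\{1,\ldots,n\}$, and $\Delta_K(X)$ is the diagonal of the $K$-fold product $X^{(K)}$.

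Local entropy theory began with the entropy pairs of Blanchard \cite{B}. For $G=\Z$ it rests on two facts. The first is that topological entropy tuples are exactly the entropy tuples of invariant measures, by a local variational principle \cite{BGH,HY06,Rom}. The second is that they are exactly the nondiagonal tuples whose neighborhoods have independence sets of positive density \cite{HY06,KL07}. Here $S\subset G$ is an \emph{independence set} for a tuple $(A_1,\ldots,A_K)$ of subsets of $X$ if
\[
\bigcap_{g\in F}g^{-1}A_{\sigma(g)}\ne\emptyset
\]
for every nonempty finite $F\subset S$ and every $\sigma:F\to[K]$.

For the sequence entropy of Kushnirenko \cite{Ku} the variational principle fails \cite{Go}. Kerr and Li \cite{KL07} identified the topological sequence entropy tuples with the nondiagonal \emph{IN tuples}, whose product neighborhoods have arbitrarily large finite independence sets. They also introduced the \emph{IT tuples}, whose product neighborhoods have infinite independence sets, and showed that a system is tame exactly when all its IT pairs are diagonal. Let $IT_K(X,G)$ be the set of IT $K$-tuples. The set $SE^\mu_K(X,G)$ of sequence entropy tuples of an invariant measure goes back to Huang, Maass and Ye \cite{HMY}. Liu, Xu and Zhang \cite[Theorem 1.1]{LXZ} proved that
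\begin{equation}\label{eq:LXZ}
SE_K^\mu(X,G)\subset IT_K(X,G)\qquad\text{for all }\mu\in\M(X,G).
\end{equation}
For minimal systems, further IT tuples have since been found in the fibers over the maximal equicontinuous factor \cite{LXZ2,L}.

The inclusion \eqref{eq:LXZ} leaves two questions open, one for each of the two facts above. If the entropy is seen along a sequence $\A$, is there an infinite independence set inside $\A$, and how large can it be? And can all IT tuples be detected by measures? We answer both.

We use the entropy of covers from \cite{Rom,KL09}, whose definition does not require invariance. For $\mu\in\M(X)$ and a cover $\U$, let $H_\mu(\U)$ be the infimum of the Shannon entropies $H_\mu(\beta)$ over the partitions $\beta$ refining $\U$. For a sequence $\A=\{g_j\}_{j\in\N}$ in $G$ put $\U^\A_n=\bigvee_{j=1}^ng_j^{-1}\U$ and
\[
h_\mu^\A(G,\U)=\limsup_{n\to\infty}\frac1nH_\mu(\U_n^\A),\qquad
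h^*_\mu(G,\U)=\sup_\A h^\A_\mu(G,\U).
\]
A cover is \emph{admissible} for $\bx=(x_1,\ldots,x_K)$ if the closure of each of its members misses some $x_k$. Let $SE_K^{\mu,\A}(X,G)$ be the set of $\bx\in X^{(K)}\setminus\Delta_K(X)$ such that $h^\A_\mu(G,\U)>0$ for every admissible open cover $\U$. Define $SE^\mu_K(X,G)$ in the same way with $h^*_\mu$. This set is the union of the sets $SE_K^{\mu,\A}(X,G)$ over all $\A$ (Lemma \ref{lem:frames}), and for invariant $\mu$ it is the set appearing in \eqref{eq:LXZ} (Proposition \ref{prop:inv}).

Our first result removes the invariance from \eqref{eq:LXZ}, locates the independence set and bounds its size from below.

\begin{thm}\label{thm:main}
Let $(X,G)$ be a tds, $\mu\in\M(X)$, and $\A=\{g_j\}_{j\in\N}$ a sequence in $G$. Let $(x_1,\ldots,x_K)\in SE_K^{\mu,\A}(X,G)$, and let $U_k$ be a neighborhood of $x_k$ for $k\in[K]$. For every $\varphi:\N\to[0,\infty)$ with $\varphi(n)=o(n)$, there is an infinite independence set $S\subset\{g_j:j\in\N\}$ for $(U_1,\ldots,U_K)$ such that
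\begin{equation}\label{eq:growth}
|S\cap\{g_1,\ldots,g_n\}|\ge\varphi(n)\quad\text{for infinitely many }n.
\end{equation}
In particular, $SE^\mu_K(X,G)\subset IT_K(X,G)$ for every $\mu\in\M(X)$.
\end{thm}

Here is a consequence in the setting of \cite{LXZ}. By the theorems of Weyl and Vinogradov, it applies to the squares and to the primes.

\begin{cor}\label{cor:primes}
Let $\{s_j\}_{j\in\N}$ be integers such that $\{s_j\theta\}_{j\in\N}$ is uniformly distributed modulo $1$ for every irrational $\theta$. If $(X,\Z)$ is a tds and $\mu\in\M(X,\Z)$, then every product neighborhood of a tuple in $SE_K^\mu(X,\Z)$ has an infinite independence set contained in $\{s_j:j\in\N\}$.
\end{cor}

For $G=\Z$ and $\A=\N$, the set $S$ in Theorem \ref{thm:main} can be taken of positive density \cite{HY06,KL07}. One might hope for positive upper density along every sequence. This is false, so the rate in Theorem \ref{thm:main} is best possible.

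\begin{thm}\label{thm:sharp}
Let $\A=\{8^j\}_{j\in\N}$. There are a subshift $(X,\Z)$, a measure $\mu\in\M^e(X,\Z)$, a pair $(x_1,x_2)\in SE_2^{\mu,\A}(X,\Z)$ and neighborhoods $U_k$ of $x_k$ such that every independence set $S$ for $(U_1,U_2)$ satisfies
\[
|S\cap\{8,8^2,\ldots,8^n\}|=o(n).
\]
\end{thm}

We turn to the second question. Invariant measures may miss every nondiagonal IT tuple \cite[Remark 1.2]{LXZ}. With all measures allowed, the inclusion becomes an equality.

\begin{thm}\label{thm:converse}
For every tds $(X,G)$ and every $K\ge2$,
\[
IT_K(X,G)\setminus\Delta_K(X)=\bigcup_{\mu\in\M(X)}SE_K^\mu(X,G).
\]
Moreover, there is a quasi-invariant $\mu\in\M(X)$ such that $SE^\mu_K(X,G)=IT_K(X,G)\setminus\Delta_K(X)$ for all $K\ge2$.
\end{thm}

\begin{rem}\label{rem:limits}
Two natural variants are false, as we show in Appendix \ref{app:B}. The union in Theorem \ref{thm:converse} cannot be restricted to ergodic quasi-invariant measures. Also, for non-invariant measures one cannot define the tuples through admissible partitions in place of open covers: the resulting pairs need not even be IN pairs.
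\end{rem}

Theorem \ref{thm:converse} has an exact quantitative form. For an open cover $\U$, let $\ind(\U)$ be the supremum of $w_1+\cdots+w_K$ over all $K\ge1$, all tuples $(A_1,\ldots,A_K)$ of closed sets having an infinite independence set, and all weights $w_k\ge0$ with
\begin{equation}\label{eq:weights}
\sum_{k:\,A_k\cap U\ne\emptyset}w_k\le1\qquad\text{for every }U\in\U.
\end{equation}
Following Bowen \cite{Bo}, let $h_B^\A(G,\U)$ be the infimum of those $s>0$ for which $X$ can be covered by countably many sets $V_i\in\U^\A_{n_i}$ with $\sum_ie^{-sn_i}$ arbitrarily small.

\begin{thm}\label{thm:vp}
For every tds $(X,G)$ and every open cover $\U$ of $X$,
\[
\max_{\mu\in\M(X)}h_\mu^*(G,\U)=\max_\A h_B^\A(G,\U)=\log\ind(\U).
\]
\end{thm}

A tuple is \emph{essential} if its entries are distinct. Let $r(X,G)\in\N\cup\{\infty\}$ be the supremum of the lengths of essential IT tuples, with $r(X,G)=1$ if there is no essential IT pair.

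\begin{cor}\label{cor:global}
For every tds $(X,G)$, with $\U$ ranging over the open covers,
\[
\sup_{\mu\in\M(X)}\sup_\U h^*_\mu(G,\U)=\sup_\A\sup_\U h^\A_B(G,\U)=\log r(X,G).
\]
In particular, $(X,G)$ is tame if and only if these quantities vanish.
\end{cor}

For invariant $\mu$, the number $\sup_\U h^*_\mu(G,\U)$ is the usual maximal sequence entropy $h^*_\mu(G)$ (Proposition \ref{prop:inv}). So Corollary \ref{cor:global} completes the inequality $h_\mu^*(G)\le\log r(X,G)$ of \cite[Corollary 1.5]{LXZ} to a variational principle. It is the counterpart for IT tuples of the formula of Huang and Ye \cite{HY09} for maximal topological sequence entropy.

Several ideas used below come from earlier work. The implication from tameness to zero entropy for all measures is close to classical results. Indeed, by Rosenthal's theorem \cite{Ros}, orbits of continuous functions on a tame system are precompact in every $L^1(\mu)$. Li, Yu and Zhong \cite{LYZ} relate precompactness of families of partitions to zero sequence entropy without assuming invariance. Van Handel \cite{vH} used weak limits to construct Boolean independent sequences. Our induction follows the splitting scheme of \cite{LXZ}, but each step adds a block of linear size, obtained from a Sauer--Shelah type lemma of Kerr and Li. The main task is to find one block that serves all the pieces produced so far. The passage from fractional covers to covers in Section \ref{sec:vp} goes back to \cite{MP,Lo}, and weighted covers were used for Bowen entropy by Feng and Huang \cite{FH}.

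\medskip
{\bf Structure of this paper:} Section \ref{sec:pre} collects the tools. Section \ref{sec:main} proves Theorem \ref{thm:main} and Corollary \ref{cor:primes}, and Section \ref{sec:sharp} constructs the example of Theorem \ref{thm:sharp}. Theorems \ref{thm:converse} and \ref{thm:vp} and Corollary \ref{cor:global} are proved in Section \ref{sec:vp}. The appendices treat invariant measures and the examples of Remark \ref{rem:limits}.

\section{Preliminaries}\label{sec:pre}

\subsection{Entropy of covers}
We write $\V\succeq\U$ if every member of $\V$ lies in a member of $\U$.

\begin{lem}\label{lem:basic}
Let $\mu,\nu\in\M(X)$ and let $\U,\V$ be covers.
\begin{enumerate}
\item $H_\mu(\U\vee\V)\le H_\mu(\U)+H_\mu(\V)$, and $H_\mu(\V)\ge H_\mu(\U)$ if $\V\succeq\U$.
\item If $\mu\ge t\nu$ with $t>0$, then $H_\mu(\U)\ge tH_\nu(\U)$.
\item If $\mu(L)>0$ and $\mu(L\cap U)\le p\mu(L)$ for all $U\in\U$, then $H_\mu(\U)\ge\mu(L)\log(1/p)$.
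\end{enumerate}
\end{lem}
\begin{proof}
Item (1) follows from the definition and subadditivity for partitions. Item (2) follows from the concavity and nonnegativity of $\mu\mapsto H_\mu(\beta)$. For (3), apply (2) to $\nu=\mu(\cdot\,|L)$, noting that every atom of a partition refining $\U$ has $\nu$-measure at most $p$.
\end{proof}

\subsection{Sequence entropy tuples}
For a tuple $\bA=(A_1,\ldots,A_r)$ of $r\ge2$ pairwise disjoint Borel sets, let $\U_\bA$ be the cover $\{A_1^c,\ldots,A_r^c\}$. Let $\bx$ be a nondiagonal tuple whose distinct entries are $y_1,\ldots,y_r$. A \emph{frame} for $\bx$ is a tuple $\bA$ of pairwise disjoint closed neighborhoods $A_l$ of the points $y_l$. In this case $\U_\bA$ is an admissible open cover. Conversely, every admissible cover refines $\U_\bA$ once the sets $A_l$ are small enough. Thus in the definitions of $SE^{\mu,\A}_K(X,G)$ and $SE^\mu_K(X,G)$ it suffices to test the covers $\U_\bA$ given by frames.

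\begin{lem}\label{lem:frames}
Let $(X,G)$ be a tds and $\mu\in\M(X)$.
\begin{enumerate}
\item $SE_K^\mu(X,G)=\bigcup_\A SE_K^{\mu,\A}(X,G)$.
\item If $A_1,A_2$ are disjoint closed sets with $h^\A_\mu(G,\U_{(A_1,A_2)})>0$, then $A_1\times A_2$ meets $SE_2^{\mu,\A}(X,G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) One inclusion is clear. For $\bx\in SE^\mu_K(X,G)$, take frames $\bA_m$ shrinking to $\bx$, sequences $\A_m$ and numbers $c_m>0$ with $h_\mu^{\A_m}(G,\U_{\bA_m})>c_m$. Form $\A$ by concatenating initial segments of the $\A_m$, using each $m$ infinitely often. Choose the length $n$ of a segment of $\A_m$ larger than the total length of the preceding segments, and such that $H_\mu((\U_{\bA_m})_n^{\A_m})\ge c_mn$. Then $h^\A_\mu(G,\U_{\bA_m})\ge c_m/2$ for every $m$.

(2) This is Blanchard's argument \cite{B}. If $A_1=B\cup B'$, then $\U_{(B,A_2)}\vee\U_{(B',A_2)}\succeq\U_{(A_1,A_2)}$. So one of the two covers on the left has positive entropy along $\A$. The same applies to $A_2$. Iterating, we obtain decreasing closed sets $A_k^i\subset A_k$, with diameters tending to $0$, such that each $\U_{(A_1^i,A^i_2)}$ has positive entropy along $\A$. These sets are nonempty and shrink to a pair $\bx$. For every frame $\bA$ for $\bx$ we have $\U_\bA\succeq\U_{(A_1^i,A_2^i)}$ when $i$ is large.
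\end{proof}

\begin{lem}\label{lem:weak}
Let $\mu\in\M(X)$, and let $\bA=(A_1,\ldots,A_r)$ consist of $r\ge2$ pairwise disjoint Borel sets. Suppose that $1_{A_l}\circ g_j\to f_l$ weakly in $L^2(\mu)$ for each $l$, and that $\int\min_lf_l\,d\mu>0$. Then $h_\mu^\A(G,\U_\bA)>0$ for some subsequence $\A$ of $\{g_j\}$.
\end{lem}
\begin{proof}
Choose $c>0$ such that $L=\{\min_lf_l\ge2c\}$ has positive measure. For each Borel set $V$ and all large $j$,
\[
\mu(L\cap V\cap g_j^{-1}A_l^c)\le(1-c)\mu(L\cap V)\qquad\text{for all }l\in[r].
\]
We can therefore select the terms of $\A$ one at a time so that $\mu(L\cap V)\le(1-c)^n\mu(L)$ for all $n$ and all $V\in(\U_\bA)^\A_n$. Now apply Lemma \ref{lem:basic}(3).
\end{proof}

\subsection{Invariant measures}
For $\mu\in\M(X,G)$, let $\mathcal K_\mu$ be the Kronecker algebra. Thus $L^2(\mathcal K_\mu)$ consists of the functions with precompact orbit in $L^2(\mu)$. Let $h^*_\mu(G)$ be the supremum of $h^*_\mu(G,\alpha)$ over all partitions $\alpha$. Condition (b) below is the definition used in \cite{HMY,LXZ}. The proposition is essentially known (compare \cite[Section 4]{KL09}), and we prove it in Appendix \ref{app:A}.

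\begin{prop}\label{prop:inv}
For $\mu\in\M(X,G)$ and $\bx\in X^{(K)}\setminus\Delta_K(X)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\bx\in SE^\mu_K(X,G)$;
\item[(b)] $h^*_\mu(G,\alpha)>0$ for every partition $\alpha$ admissible for $\bx$;
\item[(c)] $\int\min_l\mathbb E_\mu(1_{A_l}|\mathcal K_\mu)\,d\mu>0$ for every frame $\bA$ for $\bx$.
\end{itemize}
Moreover, $h_\mu^*(G)$ is the supremum of $h^*_\mu(G,\U)$ over all open covers $\U$.
\end{prop}

\subsection{Two combinatorial lemmas}

\begin{lem}[{\cite[Lemma 3.3]{KL07}}]\label{lem:KL}
For $K\ge2$ and $b>0$ there is $c(K,b)\in(0,1]$ with the following property. Let $R$ be a nonempty finite set. Suppose that $\Sigma\subset\{0,\ldots,K\}^R$ cannot be covered by fewer than $e^{b|R|}$ sets of the form
\[
\prod_{j\in R}\bigl(\{0,\ldots,K\}\setminus\{k_j\}\bigr),\qquad k_j\in[K].
\]
Then there is $J\subset R$ with $|J|\ge c(K,b)|R|$ and $\Sigma|_J\supset[K]^J$.
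\end{lem}

The second lemma is the standard random covering bound (cf.\ \cite{MP,Lo}).

\begin{lem}\label{lem:cover}
Let $V_1,\ldots,V_N$ be unions of atoms of a partition with at most $D$ atoms. Suppose that $q_i\ge0$, $\sum_iq_i\le1$, and $\sum_iq_i1_{V_i}\ge p>0$ on a set $C$. Then $C$ is covered by at most $1+p^{-1}\log D$ of the sets $V_i$.
\end{lem}
\begin{proof}
We may assume $C\neq\emptyset$ and, after normalizing, $\sum_iq_i=1$. Choose $m=1+\lfloor p^{-1}\log D\rfloor$ indices independently with law $q$. An atom meeting $C$ stays uncovered with probability at most $e^{-pm}<1/D$. Hence some choice covers all such atoms.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We deduce Theorem \ref{thm:main} from an infinite version of the Sauer--Shelah lemma, Theorem \ref{thm:SS}, in which no group appears. The deduction is in the first subsection, and the proof of Theorem \ref{thm:SS} is in the second.

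\subsection{Statement of Theorem \ref{thm:SS} and derivation of Theorem \ref{thm:main}}
Fix $\mu\in\M(X)$ and $K\ge2$. For each $j\in\N$ let $\bA_j=(A_{j,1},\ldots,A_{j,K})$ be a tuple of pairwise disjoint Borel sets, and let $A_{j,0}$ be the complement of their union. For finite $J\subset\N$ and $\sigma\in\{0,\ldots,K\}^J$ put
\[
\V_J=\bigvee_{j\in J}\U_{\bA_j},\qquad A_\sigma=\bigcap_{j\in J}A_{j,\sigma(j)}.
\]
We say that a Borel set $W$ \emph{shatters} $J$ if $\mu(W\cap A_\sigma)>0$ for every $\sigma\in[K]^J$. It then shatters every subset of $J$.

\begin{thm}\label{thm:SS}
Suppose that $\limsup_nH_\mu(\V_{[n]})/n>0$, and let $\varphi(n)=o(n)$. Then there is an infinite set $I\subset\N$ such that $X$ shatters every finite subset of $I$, and $|I\cap[n]|\ge\varphi(n)$ for infinitely many $n$.
\end{thm}

\begin{cor}\label{cor:sets}
Let $(X,G)$ be a tds, $\mu\in\M(X)$ and $\A=\{g_j\}_{j\in\N}$. Let $\bA$ be a tuple of at least two pairwise disjoint Borel sets with $h^\A_\mu(G,\U_\bA)>0$. For every $\varphi(n)=o(n)$, the tuple $\bA$ has an infinite independence set $S\subset\{g_j:j\in\N\}$ satisfying \eqref{eq:growth}.
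\end{cor}
\begin{proof}
Apply Theorem \ref{thm:SS} to $\bA_j=g_j^{-1}\bA$, and put $S=\{g_j:j\in I\}$. For distinct $i,j\in I$ we have $g_i^{-1}A_1\cap g_j^{-1}A_2\ne\emptyset$, and so $g_i\ne g_j$. Hence $S$ is infinite and $|S\cap\{g_1,\ldots,g_n\}|\ge|I\cap[n]|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $y_1,\ldots,y_r$ be the distinct entries of the tuple. Choose a frame $\bA$ with $A_l\subset U_k$ whenever $x_k=y_l$. Every independence set for $\bA$ is one for $(U_1,\ldots,U_K)$, so Corollary \ref{cor:sets} gives $S$. The last assertion follows from Lemma \ref{lem:frames}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
Let $T$ generate the action, and choose a frame $\bA$ as in the preceding proof. Write $1_{A_l}=f_l+u_l$ with $f_l=\mathbb E_\mu(1_{A_l}|\mathcal K_\mu)$. By Proposition \ref{prop:inv}, $\int\min_lf_l\,d\mu>0$.

The function $u_l$ has continuous spectral measure. So for $\psi\in L^2(\mu)$ there is a nonatomic complex measure $\rho$ on $\R/\Z$ with $\langle u_l\circ T^n,\psi\rangle=\int e^{2\pi in\theta}d\rho(\theta)$. The set of $(\theta,\theta')$ with rational difference is null for $|\rho|\times|\rho|$. By dominated convergence,
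\[
\frac1N\sum_{j=1}^N|\langle u_l\circ T^{s_j},\psi\rangle|^2
=\iint\frac1N\sum_{j=1}^Ne^{2\pi is_j(\theta-\theta')}\,d\rho(\theta)\,d\bar\rho(\theta')\longrightarrow0.
\]
Since $L^2(\mu)$ is separable, there is a subsequence along which $u_l\circ T^{s_j}\to0$ weakly for all $l$. Along a further subsequence, each $f_l\circ T^{s_j}$ converges in norm to some $f_l'$. Invariance gives $\int\min_lf'_l\,d\mu=\int\min_lf_l\,d\mu>0$. Now apply Lemma \ref{lem:weak} and Corollary \ref{cor:sets}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SS}}
Under the hypothesis of the theorem, we will establish the following.

\begin{cl}\label{cl:block}
There is a Borel set $L$ with $\mu(L)>0$ and the following property. For any Borel sets $W_1,\ldots,W_M\subset L$ of positive measure there is $c>0$ such that, for infinitely many $n$, some $J\subset[n]$ with $|J|\ge cn$ is shattered by each of $W_1,\ldots,W_M$.
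\end{cl}

\begin{proof}[Proof of Theorem \ref{thm:SS}, assuming Claim \ref{cl:block}]
We may assume $\varphi(n)\ge\sqrt n$. Start with $n_0=0$ and $I_0=\emptyset$. Suppose that $I_i\subset[n_i]$ is shattered by $L$. Apply the claim to the sets $L\cap A_\sigma$, $\sigma\in[K]^{I_i}$, and let $c$ be the resulting constant. Since $\varphi(n)=o(n)$, we can choose $n_{i+1}>n_i$ and $J\subset[n_{i+1}]$ as in the claim with
\[
cn_{i+1}-n_i\ge\varphi(n_{i+1}).
\]
Then $I_{i+1}=I_i\cup(J\setminus[n_i])$ is shattered by $L$ and has at least $\varphi(n_{i+1})$ elements. The set $I=\bigcup_iI_i$ is as required.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:block}]
Choose $h>0$ and an infinite set $\mathcal N\subset\N$ such that $H_\mu(\V_{[n]})\ge2hn$ for $n\in\mathcal N$. Choose $\epsilon\in(0,1/2)$ with
\[
-\epsilon\log\epsilon-(1-\epsilon)\log(1-\epsilon)\le h.
\]
Let $\alpha_j=\{A_{j,0},\ldots,A_{j,K}\}$. For a partition $\gamma$, define the function
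\[
a(j,\gamma)=\min_{k\in[K]}\mathbb E_\mu(1_{A_{j,k}}|\gamma).
\]
It takes values in $[0,1]$, and it vanishes if $\gamma\succeq\alpha_j$.

\medskip
\noindent\emph{Step 1: selecting linearly many indices.}
Fix $n\in\mathcal N$ and put $\gamma_0=\{X\}$. Given $\gamma_{t-1}$, choose if possible $j_t\in[n]$ with $\int a(j_t,\gamma_{t-1})\,d\mu\ge\epsilon$, and put
\[
a_{n,j_t}=a(j_t,\gamma_{t-1}),\qquad\gamma_t=\gamma_{t-1}\vee\alpha_{j_t}.
\]
No index is chosen twice, so the process stops after some number $r\le n$ of steps. Let $R_n=\{j_1,\ldots,j_r\}$.

For $j\in[n]$ and $C\in\gamma_r$, let $k(j,C)\in[K]$ minimize $\mu(C\cap A_{j,k})$, and put
\[
E_j=\bigcup_{C\in\gamma_r}\bigl(C\cap A_{j,k(j,C)}\bigr).
\]
Since the process has stopped, $\mu(E_j)=\int a(j,\gamma_r)\,d\mu<\epsilon$. The set $C\setminus E_j$ misses $A_{j,k(j,C)}$, and $C\cap E_j$ misses $A_{j,k}$ for every $k\ne k(j,C)$. Therefore $\gamma_r\vee\bigvee_{j=1}^n\{E_j,E_j^c\}$ refines $\V_{[n]}$. This gives $2hn\le r\log(K+1)+hn$, that is,
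\begin{equation}\label{eq:Rn}
|R_n|\ge\frac{hn}{\log(K+1)}.
\end{equation}

\medskip
\noindent\emph{Step 2: a criterion for shattering.}
We first show that for every $R\subset R_n$ and every $V\in\V_R$,
\begin{equation}\label{eq:mart}
\int_V\exp\Bigl(\sum_{j\in R}a_{n,j}\Bigr)d\mu\le1.
\end{equation}
Write $V=\bigcap_{j\in R}A_{j,k_j}^c$ and $f_j=(1-1_{A_{j,k_j}})e^{a_{n,j}}$. The left side of \eqref{eq:mart} is $\int\prod_{j\in R}f_j\,d\mu$. If $j=j_t\in R$, then $f_j$ is $\gamma_t$-measurable, $a_{n,j}$ is $\gamma_{t-1}$-measurable, and
\[
\mathbb E_\mu(f_j|\gamma_{t-1})\le(1-a_{n,j})e^{a_{n,j}}\le1.
\]
Removing the factors in decreasing order of $t$ proves \eqref{eq:mart}.

Now let $\mu(W)>0$ and $\delta>0$, and let $R\subset R_n$ be a nonempty set with
\begin{equation}\label{eq:crit}
\int_Wa_{n,j}\,d\mu\ge\delta\ \text{ for all }j\in R,\qquad|R|\ge\frac2\delta\log\frac1{\mu(W)}.
\end{equation}
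If $N$ members of $\V_R$ cover $W$ up to a null set, then \eqref{eq:mart} and Jensen's inequality give
\[
N\ge\int_W\exp\Bigl(\sum_{j\in R}a_{n,j}\Bigr)d\mu\ge\mu(W)e^{\delta|R|}\ge e^{\delta|R|/2}.
\]
Hence Lemma \ref{lem:KL} applies to $\Sigma=\{\sigma\in\{0,\ldots,K\}^R:\mu(W\cap A_\sigma)>0\}$. We conclude that, under \eqref{eq:crit}, $W$ shatters a subset of $R$ of size at least $c(K,\delta/2)|R|$.

\medskip
\noindent\emph{Step 3: the choice of $L$.}
With the weak topology, the set
\[
\mathcal C=\Bigl\{a\in L^2(\mu):0\le a\le1,\ \int a\,d\mu\ge\epsilon\Bigr\}
\]
is compact and metrizable. For $n\in\mathcal N$, let $\theta_n$ be the image of the uniform measure on $R_n$ under $j\mapsto a_{n,j}\in\mathcal C$. After passing to an infinite subset of $\mathcal N$, we may assume that $\theta_n$ converges weak$^*$ to a probability measure $\theta$ on $\mathcal C$. Fix $a_*\in\supp\theta$, represented by a Borel function, and put $L=\{a_*>0\}$. Then $\mu(L)\ge\epsilon$.

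Let $W_1,\ldots,W_M\subset L$ have positive measure. Put $\delta=\frac12\min_m\int_{W_m}a_*\,d\mu>0$ and
\[
O=\Bigl\{a\in\mathcal C:\int_{W_m}a\,d\mu>\delta\text{ for all }m\in[M]\Bigr\}.
\]
This is an open neighborhood of $a_*$, so $\liminf_{n\in\mathcal N}\theta_n(O)\ge\theta(O)>0$. By \eqref{eq:Rn}, there is $c_0>0$ such that for all large $n\in\mathcal N$ the set
\[
R^0=\{j\in R_n:a_{n,j}\in O\}
\]
has at least $c_0n$ elements.

Let $c_1=c(K,\delta/2)$, and take $n\in\mathcal N$ so large that, in addition, $c_0c_1^Mn\ge\frac2\delta\log\frac1{\mu(W_m)}$ for all $m$. Apply Step 2 to $W_1,\ldots,W_M$ in turn. We obtain sets $R^0\supset R^1\supset\cdots\supset R^M$ such that $|R^m|\ge c_1|R^{m-1}|$ and $W_m$ shatters $R^m$. Then $J=R^M$ is shattered by every $W_m$, and $|J|\ge c_0c_1^Mn$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $\lambda$ be Lebesgue measure on $\T=\R/\Z$, and let $\|\cdot\|$ be the distance to the nearest integer. A set $Z\subset\T$ is \emph{$\delta$-separated} if $\|z-z'\|\ge\delta$ for all distinct $z,z'\in Z$. We need a small set that meets most translates of every large separated set.

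\begin{lem}\label{lem:holes}
For $\epsilon,\delta\in(0,1/2)$ there is a finite union of arcs $Q\subset\T$ with $\lambda(Q)\le2\epsilon$ such that, for every nonempty $\delta$-separated set $Z$,
\[
\lambda\bigl(\{t\in\T:(t+Z)\cap Q=\emptyset\}\bigr)\le\epsilon+\frac2{\epsilon|Z|}.
\]
\end{lem}
\begin{proof}
Write $\{u\}$ for the fractional part of $u$, and let $Q_N$ be the set of $t\in[0,1)$ with $\{Nt^2\}<\epsilon$. For $(a,b)\in\Z^2\setminus\{(0,0)\}$ and $z\in[\delta,1-\delta]$, consider
\[
\int_0^1\exp\bigl(2\pi iN(at^2+b\{t+z\}^2)\bigr)\,dt.
\]
On each of $[0,1-z)$ and $[1-z,1)$ the phase is $N(at^2+b(t+z')^2)$, with a constant $z'$ satisfying $|z'|\ge\delta$. If $a+b\ne0$, its second derivative has modulus at least $2N$, and the integral is $O(N^{-1/2})$ by van der Corput's lemma. If $a+b=0$, the phase is linear with slope of modulus at least $2N\delta$, and the integral is $O(1/(N\delta))$.

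By Weyl's criterion, for any $z_N\in[\delta,1-\delta]$ the law of $(Nt^2,N\{t+z_N\}^2)$ on $\T^2$ tends to $\lambda\times\lambda$ as $N\to\infty$. Hence $\lambda(Q_N)\to\epsilon$, and $\lambda(Q_N\cap(Q_N-z))\to\epsilon^2$ uniformly for $\|z\|\ge\delta$. Take $Q=Q_N$ with $N$ so large that $p=\lambda(Q)$ lies in $[\epsilon/2,2\epsilon]$ and
\[
\lambda(Q\cap(Q-z))\le(1+\epsilon)p^2\qquad\text{whenever }\|z\|\ge\delta.
\]
The function $t\mapsto\sum_{z\in Z}1_Q(t+z)$ has mean $p|Z|$ and variance at most $p|Z|+\epsilon p^2|Z|^2$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $n\in\N$, let $Q^n$ be given by Lemma \ref{lem:holes} with $\epsilon_n=1/(128n^2)$ and $\delta_n=8^{-n-1}$. The set $D=\T\setminus\bigcup_nQ^n$ satisfies $\lambda(D)\ge31/32$. Fix $\omega$ normal to base $8$, so that $\{8^j\omega\}_{j\in\N}$ is uniformly distributed in $\T$. The skew shift $T(z,w)=(z+\omega,w+z)$ is ergodic for $\lambda^{(2)}=\lambda\times\lambda$, and
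\[
T^q(z,w)=\Bigl(z+q\omega,\ w+qz+\tbinom q2\omega\Bigr).
\]
Put $C_1=[0,\frac14]$, $C_2=[\frac12,\frac34]$, $B_k=D\times C_k$ for $k=1,2$, and $B_0=\T^2\setminus(B_1\cup B_2)$. Define $\pi:\T^2\to\{0,1,2\}^\Z$ by $\pi(y)(i)=k$ if $T^iy\in B_k$. Let $X$ be the closure of $\pi(\T^2)$, with the shift action and the ergodic measure $\mu=\pi_*\lambda^{(2)}$. Consider the clopen sets $U_k=\{x\in X:x(0)=k\}$ and the cover $\U=\{U_1^c,U_2^c\}$.

\medskip
\noindent\emph{Positive entropy.}
Let $L_n$ be the set of $(z,w)$ such that $z+8^j\omega\notin D$ for at most $n/16$ indices $j\in[n]$. By Markov's inequality, $\lambda^{(2)}(L_n)\ge1/2$.

Fix $\sigma\in\{1,2\}^{[n]}$, let $V=\bigcap_{j=1}^nT^{-8^j}B_{\sigma(j)}^c$, and fix $w\in\T$. The second coordinate of $T^{8^j}(z,w)$ lies in $C_{\sigma(j)}$ exactly when $8^jz$ lies in a certain arc of length $1/4$. This arc contains $[d_j/8,(d_j+1)/8)$ for some $d_j\in\{0,\ldots,7\}$. So if $(z,w)\in V\cap L_n$, then the $(j+1)$st octal digit of $z$ equals $d_j$ for at most $n/16$ indices $j\in[n]$. The digits are independent and uniform, so Hoeffding's inequality and Fubini's theorem give
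\[
\lambda^{(2)}(V\cap L_n)\le e^{-n/128}\le2e^{-n/128}\lambda^{(2)}(L_n).
\]
By Lemma \ref{lem:basic}(3), for large $n$,
\[
H_\mu(\U^\A_n)\ge H_{\lambda^{(2)}}(\pi^{-1}\U_n^\A)\ge\frac12\Bigl(\frac n{128}-\log2\Bigr).
\]
Thus $h^\A_\mu(\Z,\U)>0$, and Lemma \ref{lem:frames}(2) gives a pair $(x_1,x_2)\in U_1\times U_2$ belonging to $SE_2^{\mu,\A}(X,\Z)$.

\medskip
\noindent\emph{Zero density.}
Let $S$ be an independence set for $(U_1,U_2)$. Put $I=\{j\in\N:8^j\in S\}$, and let $\eta$ be the upper density of $I$.

Fix $n<N$. Extend each $\sigma\in\{1,2\}^{I\cap[n]}$ to $I\cap[N]$ by the value $1$. The corresponding cylinder of $X$ is open and nonempty, so it meets $\pi(\T^2)$. Hence there is $(z_\sigma,w_\sigma)$ with
\begin{equation}\label{eq:witness}
T^{8^j}(z_\sigma,w_\sigma)\in B_{\sigma(j)}\qquad\text{for all }j\in I\cap[N].
\end{equation}
For at least one eighth of the patterns $\sigma$, the points $w_\sigma$ lie in a common arc of length $1/8$. Two such patterns $\sigma\ne\sigma'$ differ at some $j\le n$, and then
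\[
\|w_\sigma-w_{\sigma'}+8^j(z_\sigma-z_{\sigma'})\|\ge\tfrac14.
\]
This forces $\|z_\sigma-z_{\sigma'}\|\ge\delta_n$. So these points $z_\sigma$ form a $\delta_n$-separated set $Z$ with $2^{|I\cap[n]|-3}\le|Z|\le2^n$.

By \eqref{eq:witness}, the set $Y=\{t:(t+Z)\cap Q^n=\emptyset\}$ contains $8^j\omega$ for every $j\in I\cap[N]$. Although $Y$ depends on $N$, it is a union of at most $M_n$ arcs, where $M_n$ depends only on $n$. Let $\mathrm{disc}_N$ be the discrepancy of $\{8^j\omega\}_{j\le N}$ with respect to arcs. Then
\[
\frac{|I\cap[N]|}N\le\lambda(Y)+M_n\mathrm{disc}_N\le\epsilon_n+\frac{16}{\epsilon_n2^{|I\cap[n]|}}+M_n\mathrm{disc}_N.
\]
Letting $N\to\infty$ gives
\[
\eta\le\frac1{128n^2}+\frac{2048\,n^2}{2^{|I\cap[n]|}}\qquad\text{for every }n.
\]
If $\eta>0$, the right side tends to $0$ along the infinitely many $n$ with $|I\cap[n]|\ge\eta n/2$, which is absurd. Hence $\eta=0$.
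\end{proof}

\section{Proofs of Theorems \ref{thm:converse} and \ref{thm:vp}}\label{sec:vp}

The first subsection builds measures from independence sets and proves Theorem \ref{thm:converse}. The second supplies the upper bounds needed for Theorem \ref{thm:vp}.

\subsection{Proof of Theorem \ref{thm:converse}}

\begin{lem}\label{lem:lower}
Let $\U$ be an open cover, and let $\A=\{g_j\}_{j\in\N}$ enumerate, without repetition, an infinite independence set for a tuple $(A_1,\ldots,A_K)$ of closed sets. Let $w_k\ge0$ satisfy \eqref{eq:weights}, with $w=\sum_kw_k>0$. Then there is $\mu\in\M(X)$ with $\mu(V)\le w^{-n}$ for all $n$ and all $V\in\U_n^\A$. Consequently $h^\A_\mu(G,\U)\ge\log w$ and $h_B^\A(G,\U)\ge\log w$.
\end{lem}
\begin{proof}
The set
\[
\Gamma=\{(\sigma,x)\in[K]^\N\times X:g_jx\in A_{\sigma(j)}\text{ for all }j\}
\]
is compact. By independence and compactness it projects onto $[K]^\N$. Lift the Bernoulli measure with weights $w_k/w$ to a probability measure on $\Gamma$, and let $\mu$ be the image of the lift in $X$.

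Let $V=\bigcap_{j=1}^ng_j^{-1}U_j$ with $U_j\in\U$. If $(\sigma,x)\in\Gamma$ and $x\in V$, then $A_{\sigma(j)}\cap U_j\ne\emptyset$ for all $j\le n$. By \eqref{eq:weights} this event has probability at most $w^{-n}$.

The bound for $h^\A_\mu$ follows from Lemma \ref{lem:basic}(3). If sets $V_i\in\U^\A_{n_i}$ cover $X$, then $\sum_iw^{-n_i}\ge\sum_i\mu(V_i)\ge1$. This gives the bound for $h^\A_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Theorem \ref{thm:main}, it is enough to find a quasi-invariant $\mu$ for which every nondiagonal IT tuple is a sequence entropy tuple.

Let $\mathcal D$ consist of the closures of the members of a countable base of $X$. Consider the countably many tuples $\bA$ of $r\ge2$ pairwise disjoint members of $\mathcal D$ that have an infinite independence set. For such a tuple, the weights $w_l=1/(r-1)$ satisfy \eqref{eq:weights} for $\U_\bA$. Lemma \ref{lem:lower} gives $\mu_\bA\in\M(X)$ with
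\[
h^*_{\mu_\bA}(G,\U_\bA)\ge\log\frac r{r-1}>0.
\]
Fix any $\nu\in\M(X)$. Let $\mu$ be a convex combination, with all coefficients positive, of the measures $g_*\nu$ and $g_*\mu_\bA$ over all $g\in G$ and all $\bA$ as above. Then $\mu$ is quasi-invariant, and $h^*_\mu(G,\U_\bA)>0$ for each such $\bA$ by Lemma \ref{lem:basic}(2). A nondiagonal IT $K$-tuple has arbitrarily small frames of this kind, so it belongs to $SE^\mu_K(X,G)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vp}}
Fix an open cover $\U$, write $\iota=\ind(\U)$, and let $\alpha$ be the partition into nonempty atoms generated by $\U$. Taking $K=1$ and $A_1=X$ shows that $\iota\ge1$. Summing \eqref{eq:weights} over $U$ shows that $\iota\le|\U|$. For a given tuple, the largest total weight is attained, and it depends only on the set of subfamilies $\{U\in\U:U\cap A_k\ne\emptyset\}$, $k\in[K]$. There are finitely many such sets, so the supremum defining $\iota$ is a maximum.

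\begin{lem}\label{lem:upper}
For every $\mu\in\M(X)$ and every $\A=\{g_j\}_{j\in\N}$, we have $h^\A_\mu(G,\U)\le\log\iota$.
\end{lem}
\begin{proof}
Call a nonempty family $\E\subset\alpha$ \emph{good} if it has one member, or if its members form a tuple with an infinite independence set. Otherwise call it \emph{bad}.

For each good $\E$ there is a probability vector $q_\E$ on $\U$ such that
\begin{equation}\label{eq:dual}
\sum_{U\supset P}q_\E(U)\ge\frac1\iota\qquad\text{for all }P\in\E.
\end{equation}
This is clear if $|\E|=1$. Otherwise the closures of the members of $\E$ have an infinite independence set. Since each $U\in\U$ is open and is a union of atoms, $\overline P$ meets $U$ if and only if $P\subset U$. Hence any weights $w_P\ge0$ on $\E$ with $\sum_{P\subset U}w_P\le1$ for all $U$ have total at most $\iota$. By linear programming duality there are $c_U\ge0$ with $\sum_Uc_U\le\iota$ and $\sum_{U\supset P}c_U\ge1$ for all $P\in\E$. Normalizing gives \eqref{eq:dual}.

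For each bad $\E$, Corollary \ref{cor:sets} shows that $h^\A_\mu(G,\U_\E)=0$, where $\U_\E=\{P^c:P\in\E\}$. There are finitely many bad families. So there are partitions $\gamma_n$ with $H_\mu(\gamma_n)=o(n)$ that refine $(\U_\E)^\A_n$ for every bad $\E$.

Fix a nonempty $C\in\gamma_n$, and for $j\in[n]$ put
\[
\E_j=\{P\in\alpha:P\cap g_jC\ne\emptyset\}.
\]
This family is good, because $g_jC$ misses a member of every bad family. Give the set $\bigcap_{j=1}^ng_j^{-1}U_j$ the weight $\prod_{j=1}^nq_{\E_j}(U_j)$. By \eqref{eq:dual}, each point of $C$ is covered with total weight at least $\iota^{-n}$. By Lemma \ref{lem:cover} with $D=|\alpha|^n$, the set $C$ is covered by at most $1+n\iota^n\log|\alpha|$ members of $\U^\A_n$. Subdividing each $C$ accordingly, we obtain
\[
H_\mu(\U^\A_n)\le H_\mu(\gamma_n)+\log\bigl(1+n\iota^n\log|\alpha|\bigr)\le n\log\iota+o(n).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:bowen}
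For every sequence $\A$, we have $h_B^\A(G,\U)\le\log\iota$.
\end{lem}
\begin{proof}
Fix $\log\iota<t_0<t<s$ and $N\in\N$, and put $\delta=1-t_0/t$.

Let $\mu\in\M(X)$. By Lemma \ref{lem:upper} there are $n\ge N$ and a partition $\beta\succeq\U^\A_n$ with $H_\mu(\beta)<t_0n$. The atoms of $\beta$ of measure less than $e^{-tn}$ have total measure less than $t_0/t$. Hence some union $O$ of at most $e^{tn}$ members of $\U^\A_n$ has $\mu(O)>\delta$. As $O$ is open, there is a continuous $f$ with $0\le f\le1_O$ and $\int f\,d\mu>\delta$.

By compactness of $\M(X)$, there are finitely many such triples $(n_i,O_i,f_i)$, $i\in[p]$, with $\max_i\int f_i\,d\mu>\delta$ for every $\mu\in\M(X)$. Separate the compact convex set $\{(\int f_i\,d\mu)_{i\in[p]}:\mu\in\M(X)\}$ from $(-\infty,\delta]^p$. This gives a probability vector $(q_i)$ with
\[
\sum_iq_i1_{O_i}\ge\sum_iq_if_i\ge\delta\quad\text{on }X.
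\]
Since $\sum_n1/(2n^2)<1$, the sets
\[
X_n=\Bigl\{x\in X:\sum_{i:\,n_i=n}q_i1_{O_i}(x)\ge\frac\delta{2n^2}\Bigr\},\qquad n\ge N,
\]
cover $X$. By Lemma \ref{lem:cover}, $X_n$ is covered by at most $1+2\delta^{-1}n^3\log|\alpha|$ of the sets $O_i$ with $n_i=n$. We obtain a cover of $X$ for which the sum in the definition of $h^\A_B$ is at most
\[
\sum_{n\ge N}\bigl(1+2\delta^{-1}n^3\log|\alpha|\bigr)e^{(t-s)n}.
\]
This tends to $0$ as $N\to\infty$, so $h_B^\A(G,\U)\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vp}]
Lemmas \ref{lem:upper} and \ref{lem:bowen} give the upper bounds. Both are attained, by Lemma \ref{lem:lower} applied to a tuple and weights realizing $\iota$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
By Theorem \ref{thm:vp}, we must show that $\sup_\U\ind(\U)=r(X,G)$.

Let $\bA$ be a frame for an essential IT $K$-tuple with $K\ge2$. The open sets $X\setminus\bigcup_{l\ne k}A_l$, $k\in[K]$, form a cover for which the weights $w_k=1$ satisfy \eqref{eq:weights}. Together with $\ind(\U)\ge1$, this gives $\sup_\U\ind(\U)\ge r(X,G)$.

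Conversely, let $\U$, $(A_1,\ldots,A_K)$ and $(w_k)$ be as in the definition of $\ind(\U)$. By \cite[Proposition 6.4]{KL07}, a product of closed sets with an infinite independence set contains an IT tuple. Choose such a tuple in $A_1\times\cdots\times A_K$. It has at most $r(X,G)$ distinct entries, so at most $r(X,G)$ members of $\U$ cover its entries. Every $A_k$ meets one of these members. Summing \eqref{eq:weights} over them gives $\sum_kw_k\le r(X,G)$.

Finally, tameness is equivalent to $r(X,G)=1$ by the same proposition of \cite{KL07}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:inv}}\label{app:A}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
(a)$\Rightarrow$(b). An admissible partition refines $\U_\bA$ for some frame $\bA$.

(b)$\Rightarrow$(c). Let $\mu=\int\mu_x\,d\mu(x)$ be the disintegration over $\mathcal K_\mu$. By \cite[Proposition 2.7]{LXZ}, the nondiagonal tuples satisfying (b) are those in the support of $\int\mu_x\times\cdots\times\mu_x\,d\mu(x)$. So for every frame $\bA$, the set of $x$ with $\mu_x(A_l)>0$ for all $l$ has positive measure.

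(c)$\Rightarrow$(a). By the Jacobs--de Leeuw--Glicksberg theorem \cite[Chapter 16]{EFHN}, the projection $\mathbb E_\mu(\cdot\,|\mathcal K_\mu)$ lies in the weak operator closure of the operators $f\mapsto f\circ g$, $g\in G$. Since $L^2(\mu)$ is separable, it is the limit of a sequence of them. Lemma \ref{lem:weak} now gives $h^*_\mu(G,\U_\bA)>0$ for every frame $\bA$.

For the last assertion, $h_\mu^*(G,\U)\le h^*_\mu(G)$ because some partition refines $\U$. Conversely, let $\alpha=\{P_1,\ldots,P_r\}$ be a partition and let $B_i\subset P_i$ be compact. Put $B_0=X\setminus\bigcup_{i=1}^rB_i$ and
\[
\U=\{B_0\cup B_i:i\in[r]\},\qquad\gamma=\{B_0^c,B_0\cap P_1,\ldots,B_0\cap P_r\}.
\]
Then $\U$ is an open cover and $\U\vee\gamma\succeq\alpha$. By invariance, $h^*_\mu(G,\alpha)\le h^*_\mu(G,\U)+H_\mu(\gamma)$. By regularity of $\mu$, the last term can be made arbitrarily small.
\end{proof}

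\section{Proof of the assertions in Remark \ref{rem:limits}}\label{app:B}

\begin{prop}
There is a non-tame subshift $(X,\Z)$ such that $SE_2^\mu(X,\Z)=\emptyset$ for every ergodic quasi-invariant $\mu\in\M(X)$.
\end{prop}
\begin{proof}
Let $S=\{10^j:j\in\N\}$. Two distinct translates of $S$ share at most one point. Hence the set $X$ of all $x\in\{0,1\}^\Z$ supported in a translate of $S$ is a subshift. It is not tame, since $S$ is an independence set for the two cylinders at the origin.

Let $X_0$ consist of the points supported in $S$ that have at least two nonzero coordinates. The translates of $X_0$ are pairwise disjoint and cover all but countably many points of $X$. If $\mu$ is ergodic and quasi-invariant, then $X_0$ has no two disjoint Borel subsets of positive measure. It follows that $\mu$ is carried by a countable set. For any finite $F\subset X$, any partition $\alpha$ and any sequence $\A$,
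\[
H_\mu(\alpha^\A_n)\le\log(|F|+1)+n\mu(X\setminus F)\log|\alpha|.
\]
So all sequence entropies of $\mu$ vanish.
\end{proof}

\begin{prop}
There are a subshift $(X,\Z)$, a quasi-invariant $\mu\in\M(X)$ and a nondiagonal pair, not an IN pair, for which every admissible partition $\alpha$ has $h^*_\mu(\Z,\alpha)>0$.
\end{prop}
\begin{proof}
Let $Y$ be the group of $10$-adic integers $y=\sum_{i\ge0}y_i10^i$. For $d\in\{2,4\}$, let $B_d$ be the set of $y$ with one digit equal to $d$ and all other digits in $\{0,1\}$. Define $\pi:Y\to\{0,2,4\}^\Z$ by $\pi(y)(i)=d$ if $y+i\in B_d$, and $\pi(y)(i)=0$ otherwise. Let $X$ be the closure of $\pi(Y)$, and let $U_d=\{x\in X:x(0)=d\}$. Let $\kappa$ be the measure on $Y$ under which the digits are independent and uniform in $\{0,1\}$. Let $\mu$ be a convex combination, with positive coefficients, of all the shifts of $\pi_*\kappa$.

\medskip
\noindent\emph{The pair $(U_2,U_4)$ has no independence set of size two.}
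Otherwise there would be an integer $q$ with $q,-q\in B_4-B_2$. An element of $Y$ has at most one expansion $\sum_ie_i10^i$ with all $|e_i|\le4$, and for an element of $B_4-B_2$ it is obtained by subtracting digit by digit. If the digits $4$ and $2$ occupy the same position, then $\max e_i=2$ and $\min e_i\ge-1$. If they do not, then $\max e_i\ge3$ and $\min e_i\ge-2$. In both cases $\max e_i+\min e_i>0$, which cannot hold for both $q$ and $-q$.

\medskip
\noindent\emph{If $B$ is Borel and $U_2\subset B\subset U_4^c$, then $h^*_\mu(\Z,\{B,B^c\})>0$.}
Put $b=1_B\circ\pi$. If $y$ has digits in $\{0,1\}$ and $y_k=0$, then $b(y+2\cdot10^k)=1$ and $b(y+4\cdot10^k)=0$. So there is $d_k\in\{2,3\}$ such that $u_k(y)=b(y+d_k10^k)$ satisfies $u_k(y)\ne u_k(y+10^k)$ on a set $E_k\subset\{y_k=0\}$ with $\kappa(E_k)\ge1/4$.

Let $\gamma_l$ be the partition according to $y_0,\ldots,y_{l-1}$, and let $k\ge l$. In each atom $C$ of $\gamma_l$, the function $u_k$ takes each of the values $0,1$ on a set of measure at least $\kappa(C\cap E_k)$. The entropy of $(t,1-t)$ is at least $(2\log2)\min(t,1-t)$, so $H_\kappa(u_k|\gamma_l)\ge\frac12\log2$. For any partition $\xi$ of $Y$ we have
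\[
H_\kappa(u_k|\xi)\ge H_\kappa(u_k|\gamma_l)-H_\kappa(\xi|\gamma_l),
\]
and the last term tends to $0$ as $l\to\infty$. Thus $\liminf_kH_\kappa(u_k|\xi)\ge\frac12\log2$. Choosing terms one at a time, we find a subsequence of $\{d_k10^k\}$ along which $\{B,B^c\}$ has positive entropy for $\pi_*\kappa$. By Lemma \ref{lem:basic}(2), the same holds for $\mu$.

\medskip
\noindent\emph{Conclusion.}
The Borel sets $B$ with $h_\mu^*(\Z,\{B,B^c\})=0$ form an algebra $\mathcal R$. Suppose that every $(x,x')\in U_2\times U_4$ had an admissible partition $\alpha$ with $h^*_\mu(\Z,\alpha)=0$. The union of the atoms of $\alpha$ whose closures contain $x$ lies in $\mathcal R$, contains a neighborhood of $x$, and misses a neighborhood of $x'$. By compactness of $U_4$ and of $U_2$, a finite union of finite intersections of these sets contains $U_2$ and misses $U_4$. This contradicts the previous step. Hence some pair in $U_2\times U_4$ has the required property, and it is not an IN pair by the first step.
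\end{proof}

\begin{thebibliography}{99}

\bibitem{B} F. Blanchard, \emph{A disjointness theorem involving topological entropy}, Bull. Soc. Math. France \textbf{121} (1993), 465--478.

\bibitem{BGH} F. Blanchard, E. Glasner and B. Host, \emph{A variation on the variational principle and applications to entropy pairs}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 29--43.

\bibitem{Bo} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem{EFHN} T. Eisner, B. Farkas, M. Haase and R. Nagel, \emph{Operator Theoretic Aspects of Ergodic Theory}, Graduate Texts in Mathematics 272, Springer, 2015.

\bibitem{FH} D.-J. Feng and W. Huang, \emph{Variational principles for topological entropies of subsets}, J. Funct. Anal. \textbf{263} (2012), 2228--2254.

\bibitem{Go} T. N. T. Goodman, \emph{Topological sequence entropy}, Proc. London Math. Soc. (3) \textbf{29} (1974), 331--350.

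\bibitem{vH} R. van Handel, \emph{The universal Glivenko--Cantelli property}, Probab. Theory Related Fields \textbf{155} (2013), 911--934.

\bibitem{HMY} W. Huang, A. Maass and X. Ye, \emph{Sequence entropy pairs and complexity pairs for a measure}, Ann. Inst. Fourier \textbf{54} (2004), 1005--1028.

\bibitem{HY06} W. Huang and X. Ye, \emph{A local variational relation and applications}, Israel J. Math. \textbf{151} (2006), 237--279.

\bibitem{HY09} W. Huang and X. Ye, \emph{Combinatorial lemmas and applications to dynamics}, Adv. Math. \textbf{220} (2009), 1689--1716.

\bibitem{KL07} D. Kerr and H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. \textbf{338} (2007), 869--926.

\bibitem{KL09} D. Kerr and H. Li, \emph{Combinatorial independence in measurable dynamics}, J. Funct. Anal. \textbf{256} (2009), 1341--1386.

\bibitem{Ku} A. G. Kushnirenko, \emph{Metric invariants of entropy type}, Uspekhi Mat. Nauk \textbf{22} (1967), no. 5, 57--65.

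\bibitem{LYZ} J. Li, T. Yu and X. Zhong, \emph{The equivalence of precompactness, zero maximal pattern entropy and bounded mean complexity for finite partitions}, arXiv:2603.19772.

\bibitem{L} C. Liu, \emph{Conditional topomorphic degree and multivariate mean equicontinuity for minimal amenable group actions}, arXiv:2607.27400.

\bibitem{LXZ} C. Liu, L. Xu and S. Zhang, \emph{Independence, sequence entropy and mean sensitivity for invariant measures}, arXiv:2501.08069.

\bibitem{LXZ2} C. Liu, L. Xu and S. Zhang, \emph{Independence and mean sensitivity in minimal systems under group actions}, arXiv:2501.15622.

\bibitem{Lo} L. Lov\'asz, \emph{On the ratio of optimal integral and fractional covers}, Discrete Math. \textbf{13} (1975), 383--390.

\bibitem{MP} R. J. McEliece and E. C. Posner, \emph{Hide and seek, data storage, and entropy}, Ann. Math. Statist. \textbf{42} (1971), 1706--1716.

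\bibitem{Rom} P.-P. Romagnoli, \emph{A local variational principle for the topological entropy}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1601--1610.

\bibitem{Ros} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\end{thebibliography}
\end{document}
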